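# Storage Capacity of Hopfield Networks with Arbitrary Local Learning Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Hopfield network of $n$ neurons that stores random patterns with a local learning rule, meaning that each weight is an arbitrary function of the activity histories of the two neurons it connects. The Hebb rule is local and stores $n/(4\ln n)$ patterns as fixed points, whereas non-local rules store a number linear in $n$. We show that no local rule improves on the Hebb rule. With more than $(1+\epsilon)n/(4\ln n)$ patterns, the probability that all of them are fixed points tends to zero for every local rule. If only most patterns have to be fixed points, the capacity over all local rules is $n/(2\ln n)$, which is again the Hebbian value. We further show that, with linearly many patterns, the Hebb rule minimizes the asymptotic one-step bit error probability. The results extend to diluted networks and noisy cues.

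## I. Introduction

Hopfield [1] proposed to store binary patterns as stable states of a network of threshold neurons whose weights are set by the Hebb rule. McEliece *et al.* [2] found that this rule stores $n/(4\ln n)$ random patterns if all of them must be recalled exactly, and $n/(2\ln n)$ if most of them must be. Bovier [3] proved sharp converse bounds for the Hebb rule, and incomplete connection graphs were studied in [4], [5]. The logarithm is not a limitation of the network itself, since weights computed from the whole pattern matrix store linearly many patterns [6], [7].

The appeal of the Hebb rule is that a synapse needs to observe only the two neurons it connects. It is therefore natural to ask whether the logarithmic loss comes from Hebb's formula or from this locality. Storkey [8] raised the question of improving the capacity while keeping the rule local. His rule, like those in [9], [10], does so by also giving the synapse access to the total input of a neuron, which depends on all the other synapses.

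For rules that see only the two activities, earlier results concern restricted families or other criteria:

- Dayan and Willshaw [11] maximized the signal-to-noise ratio over additive rules.
- Palm [12] bounded the information stored per synapse by local rules.
- Knoblauch [13] derived the Bayes-optimal rule under an independence assumption.
- Sompolinsky [14] and Mazza [15] analyzed nonlinear functions of the Hebbian weight.
- Baldi and Sadowski [16] characterized the Hebb rule by an invariance property.

To our knowledge, no converse for exact recall covers all such rules, and even a linear capacity had not been excluded.

In this paper, we determine the capacity over all local rules. The weights may be nonlinear, asymmetric, unbounded, and different at every synapse. We show that both thresholds of [2] are optimal, including their constants. Above the first threshold, every local rule makes at least as many errors as the Hebb rule, to first order in the exponent.

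Two obstacles have to be overcome. First, a real weight can encode both activity histories completely, so counting bits gives nothing. Second, a signal-to-noise ratio does not control exact recall, because the input of a neuron need not be nearly Gaussian and errors can cluster. For example, if $n$ is even and all weights equal $-1$, each bit is unstable with probability $1/2$. Yet a random pattern is a fixed point with probability of order $n^{-1/2}$.

We handle both obstacles with a change of measure that plants an error at a chosen bit, whatever the rule. When the number of places for the error exceeds the typical likelihood ratio, the planting cannot be detected, so errors must already be present. This last step uses the truncated second-moment method of minimax testing [17].

Section II sets up the model, and Section III treats exact recall. Section IV treats the per-bit probability of error. Three lemmas are proved in the appendices.

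## II. Problem Formulation and Preliminaries

### A. Model and Definitions

Neuron $i\in\{1,\dots,n\}$ receives synapses from a fixed set $J_i\subseteq\{1,\dots,n\}\setminus\{i\}$ of size $d$. We assume that $d\ge n^{\kappa}$ for a constant $\kappa>0$. The fully connected network has $d=n-1$.

The network is to store $m$ patterns $(\xi_1^\mu,\dots,\xi_n^\mu)$, $\mu=1,\dots,m$, whose entries are independent and uniform on $\{-1,1\}$. We call $\xi_i=(\xi_i^1,\dots,\xi_i^m)$ the *history* of neuron $i$.

**Definition 1.** A *local learning rule* is a collection of real functions $F_{ij}$ and $G_i$ that set the weights and thresholds as
$$
w_{ij}=F_{ij}(\xi_i,\xi_j),\qquad \theta_i=G_i(\xi_i),\qquad j\in J_i. \tag{1}
$$
The *Hebb rule* is
$$
w_{ij}=\sum_{\mu=1}^m\xi_i^\mu\xi_j^\mu,\qquad \theta_i=0. \tag{2}
$$

The definition includes clipped weights, rules with forgetting, and synapses with internal states. Our bounds are uniform over rules. By conditioning, they therefore also hold for rules that use independent randomness.

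Pattern $\mu$ is retrieved from the cue $x_j^\mu=\xi_j^\mu e_j^\mu$. The signs $e_j^\mu$ are independent of each other and of the patterns, and they equal $-1$ with a fixed probability $\rho\in[0,1/2)$. We put $\beta=1-2\rho$.

**Definition 2.** Bit $(i,\mu)$ is *correct* if
$$
\xi_i^\mu\Big(\sum_{j\in J_i}w_{ij}x_j^\mu-\theta_i\Big)>0, \tag{3}
$$
and it is *wrong* otherwise. A pattern is *recalled* if all its $n$ bits are correct. We denote by $B$ the number of wrong bits and by $D$ the number of patterns that are not recalled.

For $\rho=0$, a pattern is recalled exactly when it is a fixed point. Breaking ties in favor of a fixed sign amounts to a small shift of $\theta_i$, so this convention is covered too. Self-connections are excluded because large ones would make every state a fixed point.

### B. Order Notation and Standard Inequalities

Limits are taken as $n\to\infty$. The terms $O(\cdot)$, $\Theta(\cdot)$, $\Omega(\cdot)$ and $o(\cdot)$ are uniform over learning rules and over any histories on which we condition. Unless stated otherwise, they may depend on the fixed parameters. The letter $c$ denotes a positive constant of the same kind, which may change from line to line. We write $\Phi$ for the standard normal distribution function.

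We use the following classical bounds; see, e.g., [18].

- *Hoeffding:* If $X_l$ are independent and $|X_l|\le t_l$, then $\Pr\{\sum_l(X_l-\mathsf EX_l)\ge t\}\le\exp(-t^2/(2\sum_l t_l^2))$ for $t\geq 0$.
- *Cantelli:* $\Pr\{X\ge \mathsf EX+1\}\le \operatorname{Var}X/(1+\operatorname{Var}X)$.
- *Berry–Esseen:* Consider a sum of independent centered variables, each bounded by $2$, with total variance $V$. Its distribution function is within $O(V^{-1/2})$ of that of $\mathcal N(0,V)$.
- *Kolmogorov–Rogozin:* For independent uniform signs $\zeta_j$, the sum $\sum_jw_j\zeta_j$ lies in a given interval of length $t\ge1$ with probability $O\big(t\,(\sum_j\min\{w_j^2,1\})^{-1/2}\big)$.

## III. Storage Capacity

Theorem 1 concerns the recall of all patterns, and Theorem 2 the recall of most patterns. The two critical loads are
$$
m_{\rm all}=\frac{\beta^2d}{2\ln(nd)},\qquad m_{\rm most}=\frac{\beta^2d}{2\ln n}. \tag{4}
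$$
For $d=n-1$ and $\rho=0$, they are asymptotic to $n/(4\ln n)$ and $n/(2\ln n)$. The first part of each theorem is essentially known [2] and is included for comparison. The second parts are new.

### A. Main Results

**Theorem 1.** Fix $a>0$.

1) If $m\le m_{\rm all}/a$, then the Hebb rule satisfies $\mathsf E[B]=o((nd)^{1-a})$.

2) If $a<1$ and $m\ge m_{\rm all}/a$, then for every $\eta>0$ and every sequence of local rules,
$$
\Pr\{B\ge (nd)^{1-a-\eta}\}\to1.
$$

*Proof:* See Subsection III-B.

Thus $m_{\rm all}$ is a sharp threshold for the whole class of local rules. Up to this load, the Hebb rule recalls every pattern with probability tending to one. At $1+\epsilon$ times this load, every local rule fails with probability tending to one. Any iterative retrieval that halts at a pattern needs that pattern to be a fixed point. The converse with $\rho=0$ therefore applies to such retrieval as well.

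**Theorem 2.** There is an absolute constant $c_0>0$ such that the following holds for every $\epsilon\in(0,1)$.

1) If $m\le(1-\epsilon)m_{\rm most}$, then the Hebb rule satisfies $\mathsf E[D]/m\to0$.

2) For all sufficiently large $n$, every $m$, and every local rule,
$$
\mathsf E[D]\ge c_0\big(m-(1+\epsilon)m_{\rm most}\big).
$$

*Proof:* See Subsection III-C.

Hence the largest load at which a local rule can recall all but a vanishing fraction of the patterns is $(1+o(1))m_{\rm most}$. We do not determine the optimal fraction of recalled patterns above this load.

Together, the theorems show that the gains in [8]–[10] require information beyond the two activity histories. They do not address biased patterns or convergence to a state that is merely close to a pattern.

### B. Proof of Theorem 1

For the Hebb rule, the left-hand side of (3) equals
$$
\sum_{j\in J_i}e_j^\mu+\sum_{j\in J_i}\sum_{\nu\ne\mu}\xi_i^\mu x_j^\mu\,\xi_i^\nu\xi_j^\nu .
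$$
This is a sum of $dm$ independent signs with total mean $\beta d$. By Hoeffding's inequality,
$$
\Pr\{(i,\mu)\text{ is wrong}\}\le e^{-\beta^2d/(2m)}. \tag{5}
$$
So $\mathsf E[B]\le nm(nd)^{-a}$, and Part 1) follows because $m=o(d)$.

We turn to Part 2). Fix a constant $K\ge6$ and a set $M$ of $k$ patterns such that
$$
\Lambda\triangleq\frac{\beta^2d}{2k}=\Theta(\ln n). \tag{6}
$$
Then $d/k=\Theta(\ln n)$, and $k\ge n^{\kappa/2}$ for large $n$.

We may assume that no weight is ever zero. Indeed, the sample space is finite, so replacing zero weights by a small enough constant keeps every correct bit correct.

Fix a neuron $i$, and let $\mathsf P_i$ and $\mathsf E_i$ denote probability and expectation given $\xi_i$. Sums and products over $j$ run over $J_i$. We call $\omega_j=(\xi_j^\mu,e_j^\mu)_{\mu\le m}$ the *column* of neuron $j$. Under $\mathsf P_i$, the columns are independent, and by locality $w_{ij}$ is a function of $\omega_j$ alone. Put
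$$
z_j^\mu=\xi_i^\mu\xi_j^\mu,\qquad y_j^\mu=\xi_i^\mu x_j^\mu=z_j^\mu e_j^\mu .
$$

We clip the weights at a level $\tau_i=\tau_i(\xi_i)>0$, chosen such that
$$
u_j\triangleq\max\{-1,\min\{1,w_{ij}/\tau_i\}\},\qquad v_j\triangleq\mathsf E_i[u_j^2],\qquad \sum_jv_j=K. \tag{7}
$$
Such a level exists once $d>K$, because the sum decreases continuously from $d$ to $0$ as $\tau_i$ grows. For $\mu\in M$, define
$$
g_j=\frac{\beta}{k}\sum_{\nu\in M}z_j^\nu,\qquad b_j^\mu=\mathsf E_i[y_j^\mu u_j]-\mathsf E_i[g_ju_j],\qquad s^\mu=\sum_jb_j^\mu. \tag{8}
$$

Since $\mathsf E_i[y_j^\mu u_j]=\beta\,\mathsf E_i[z_j^\mu u_j]$, the term $\mathsf E_i[g_ju_j]$ is the average of $\mathsf E_i[y_j^\mu u_j]$ over $\mu\in M$. The variables $z_j^\mu$ are orthonormal, so Bessel's inequality gives
$$
\sum_{\mu\in M}b_j^\mu=0,\qquad \sum_{\mu\in M}(b_j^\mu)^2\le v_j. \tag{9}
$$

We also have $|g_j|\le1$, $\mathsf E_i[g_j^2]=\beta^2/k$, and $\mathsf E_i[g_j^4]\le3/k^2$. By Hoeffding's inequality, $\mathsf P_i\{|g_j|>k^{-1/4}\}\le2e^{-\sqrt k/2}$. Hence
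$$
\sum_j\mathsf E_i[u_j^2|g_j|]=O(k^{-1/4}),\qquad \sum_j\mathsf E_i[u_j^2g_j^2]=O(k^{-1/2}). \tag{10}
$$

We call a bit $(i,\mu)$ with $\mu\in M$ *vulnerable* if
$$
\sum_j(b_j^\mu)^2\le k^{-1/2}\qquad\text{and}\qquad s^\mu-\xi_i^\mu\theta_i/\tau_i\le2. \tag{11}
$$
This property depends on $\xi_i$ only. Let $\pi_{i\mu}$ be its probability.

**Lemma 1.** For large $n$ and every $i$, we have $\frac1k\sum_{\mu\in M}\pi_{i\mu}\ge c/\ln n$.

*Proof:* See Appendix A.

We now plant an error at a vulnerable bit $(i,\mu)$. Omitting the superscript $\mu$, let
$$
q_j=(1-y_ju_j)(1-y_jg_j),\qquad Z_j=\mathsf E_i[q_j],\qquad p_j=\frac{q_j}{Z_j},\qquad L_{i\mu}=\prod_jp_j. \tag{12}
$$
The second factor of $q_j$ does not depend on the rule. It cancels the mean input that the rule supplies to an average pattern. The first factor then pushes the input to the wrong side, and it forces every clipped weight to act against the bit.

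Since $q_j=1-y_j(u_j+g_j)+u_jg_j$, it follows from (11) that
$$
Z_j=1-b_j-\beta^2/k,\qquad \sum_j(1-Z_j)^2=O(k^{-1/2}). \tag{13}
$$
In particular, $Z_j=1+O(k^{-1/4})$, and $0\le p_j\le5$ for large $n$.

Let $\mathsf Q$ be the measure with density $L_{i\mu}$ with respect to $\mathsf P_i$. The columns remain independent under $\mathsf Q$. For a bit that is not vulnerable we set $L_{i\mu}=0$, so that $\mathsf E[L_{i\mu}]=\pi_{i\mu}$.

**Lemma 2.** For large $n$, every vulnerable bit satisfies $\mathsf Q\{(i,\mu)\text{ is correct}\}\le20/K$.

*Proof:* If $|w_{ij}|\le\tau_i$, then $w_{ij}y_j=\tau_iu_jy_j$. If $|w_{ij}|>\tau_i$, then $q_j>0$ forces $u_jy_j=-1$, so $w_{ij}y_j<\tau_iu_jy_j$. Hence, $\mathsf Q$-almost surely, the bit can be correct only if
$$
\sum_ju_jy_j>\xi_i^\mu\theta_i/\tau_i\ge s^\mu-2 .
$$
The mean of $u_jy_j$ under $\mathsf Q$ is
$$
\frac{\mathsf E_i[q_ju_jy_j]}{Z_j}=\frac{b_j-v_j+\mathsf E_i[y_ju_j^2g_j]}{Z_j}.
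$$
By (11), (13) and the Cauchy–Schwarz inequality, $\sum_jb_j/Z_j=s^\mu+o(1)$. Together with (7) and (10), this shows that $\sum_ju_jy_j$ has mean $s^\mu-K+o(1)$. Its variance is at most $\sum_j\mathsf E_i[p_ju_j^2]\le5K$.

A correct bit thus requires a deviation from the mean of more than $K-3\ge K/2$. Chebyshev's inequality completes the proof. ∎

The next lemma bounds the cost of planting. The one after it shows that different plantings are nearly uncorrelated.

**Lemma 3.** For fixed $\eta\in(0,1]$, every vulnerable bit satisfies $\mathsf Q\{L_{i\mu}>e^{(1+\eta)\Lambda}\}=o(1)$.

*Proof:* See Appendix B.

**Lemma 4.** Let $\bar\pi=\frac1{nk}\sum_i\sum_{\mu\in M}\pi_{i\mu}$.

1) For $i\ne i'$ and $\mu\in M$,
$$
\mathsf E[L_{i\mu}L_{i'\mu}]\le25e^{K+1}\pi_{i\mu}\pi_{i'\mu}+O(1/n).
$$

2) With $\mu$ and $\mu'$ ranging over $M$,
$$
\frac1{(nk)^2}\sum_{i,i'}\sum_{\mu\ne\mu'}\mathsf E[L_{i\mu}L_{i'\mu'}]\le\bar\pi^2+O(n^{-c}).
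$$

*Proof:* See Appendix C.

Let $T=e^{(1+\eta)\Lambda}$ and
$$
X_{i\mu}=L_{i\mu}\,\mathbf 1\{(i,\mu)\text{ is wrong},\ L_{i\mu}\le T\}.
$$
By Lemmas 2 and 3, for large $n$,
$$
\mathsf E[X_{i\mu}]\ge(1-21/K)\pi_{i\mu},\qquad \mathsf E[X_{i\mu}^2]\le T. \tag{14}
$$

To prove Part 2), we may assume that $\eta\le1$ and $a(1+\eta)<1$. Let $M$ be any set of $k=\lceil m_{\rm all}/a\rceil$ patterns. Then (6) holds, $T\le(nd)^{a(1+\eta)}$, and $nk=(nd)^{1-o(1)}$. Put
$$
R=\frac1{nk}\sum_i\sum_{\mu\in M}X_{i\mu}.
$$

We split $\mathsf E[R^2]$ into the diagonal terms, the other terms with $\mu=\mu'$, and the terms with $\mu\ne\mu'$. By (14) and Lemma 4,
$$
\mathsf E[R^2]\le\frac{T}{nk}+O\Big(\frac1k\Big)+\bar\pi^2+O(n^{-c})=(1+o(1))\bar\pi^2,
$$
where the last step uses $\bar\pi\ge c/\ln n$ from Lemma 1. Since $\mathsf E[R]\ge(1-21/K)\bar\pi$, we obtain
$$
\mathsf E[(R-\bar\pi)^2]\le(42/K+o(1))\bar\pi^2.
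$$
So $R\ge\bar\pi/2$ with probability at least $1-168/K-o(1)$.

Finally, $R\le TB/(nk)$. On the event $R\ge\bar\pi/2$ we therefore have, for large $n$,
$$
B\ge\frac{nk\bar\pi}{2T}\ge(nd)^{1-a(1+\eta)-o(1)}\ge(nd)^{1-a-\eta}.
$$
Since $K$ is arbitrary, Part 2) follows. ∎

### C. Proof of Theorem 2

By (5) and the union bound, the Hebb rule fails to recall a given pattern with probability at most $n^{1-1/(1-\epsilon)}$. This proves Part 1).

For Part 2), let $k=\lceil(1+\epsilon)m_{\rm most}\rceil$. The claim is trivial if $m<k$. Otherwise, let $M$ be any set of $k$ patterns, and apply the construction above with $K=42$ and $\eta=\epsilon/2$. Then $\Lambda\le(\ln n)/(1+\epsilon)$, so $T\le n^{1-c}$.

By Lemma 1, some $\mu\in M$ satisfies $\pi_\mu\triangleq\frac1n\sum_i\pi_{i\mu}\ge c/\ln n$. Put $R_\mu=\frac1n\sum_iX_{i\mu}$. By (14) and Part 1) of Lemma 4, for large $n$,
$$
\mathsf E[R_\mu]\ge\frac{\pi_\mu}2,\qquad \mathsf E[R_\mu^2]\le\frac Tn+25e^{43}\pi_\mu^2+O\Big(\frac1n\Big)\le26e^{43}\pi_\mu^2 .
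$$
Pattern $\mu$ is not recalled when $R_\mu>0$. By the Cauchy–Schwarz inequality, this event has probability at least
$$
\frac{\mathsf E[R_\mu]^2}{\mathsf E[R_\mu^2]}\ge\frac{e^{-43}}{104}\triangleq c_0 .
$$
Thus every set of $k$ patterns contains one that fails with probability at least $c_0$. At most $k-1$ patterns can then fail with a smaller probability, and so $\mathsf E[D]\ge c_0(m-k+1)$. This proves Part 2). ∎

## IV. Per-Bit Probability of Error

When $m$ is proportional to $d$, Theorem 1 rules out exact recall. A common criterion in this regime, already used in [1], is the one-step bit error probability
$$
P_b\triangleq\frac{\mathsf E[B]}{nm}.
$$
The Hebb rule is optimal for this criterion too.

**Theorem 3.** Let $m/d\to\alpha\in(0,\infty)$.

1) The Hebb rule satisfies $P_b\to\Phi(-\beta/\sqrt\alpha)$.

2) Every sequence of local rules satisfies $\liminf_{n\to\infty}P_b\ge\Phi(-\beta/\sqrt\alpha)$.

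*Proof:* Part 1) follows by applying the central limit theorem to the sum of signs that led to (5).

For Part 2), fix $K\ge2$. In this proof, the constants in $O(\cdot)$ do not depend on $K$, while $o(1)$ refers to $n\to\infty$ with $K$ fixed. Fix a neuron $i$ and a history with $|\sum_\mu\xi_i^\mu|\le m^{3/4}$. This condition holds with probability $1-o(1)$. Define $u_j$ by (7), rescale the weights and the threshold so that $\tau_i=1$, and write $w_j$ for $w_{ij}$.

We first separate out the large weights. Let
$$
H=\{j:\mathsf P_i\{|w_j|>1\}>1/K\},\qquad S=H\cup\{j:|w_j|>1\}.
$$
Since $\sum_j\mathsf P_i\{|w_j|>1\}\le K$, we have $|H|\le K^2$ and $\mathsf P_i\{|S|>2K^2\}\le1/K$.

Condition on $S$ and on the columns in $S$. The other columns are then independent, each conditioned on $|w_j|\le1$. For $j\notin H$, let $\gamma_j^\mu$ and $\sigma_j^2$ be the means of $w_jy_j^\mu$ and $w_j^2$ given $|w_j|\le1$. Put
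$$
V=\sum_{j\notin S}\sigma_j^2,\qquad \lambda^\mu=\sum_{j\notin S}\gamma_j^\mu,\qquad h^\mu=\lambda^\mu-\xi_i^\mu\theta_i .
$$
These quantities depend on the conditioning only through $S$, and $V\le2K$.

Bessel's inequality, applied to $w_j\mathbf 1\{|w_j|\le1\}$, gives $\sum_\mu(\gamma_j^\mu)^2\le\beta^2\sigma_j^2/(1-1/K)$. By the Cauchy–Schwarz inequality,
$$
\frac1m\sum_\mu|\lambda^\mu|\le A\sqrt V,\qquad A\triangleq\beta\sqrt{\frac{d}{m(1-1/K)}}. \tag{15}
$$

The sum $\sum_{j\notin S}w_jy_j^\mu$ has mean $\lambda^\mu$ and variance $V-\sum_{j\notin S}(\gamma_j^\mu)^2$. This variance is $V-o(1)$ for all but $o(m)$ patterns, because $\sum_\mu\sum_{j\notin S}(\gamma_j^\mu)^2\le4K$. Define the nonincreasing function
$$
\psi(t)=\begin{cases}\Phi(-t/\sqrt V),& V\ge\sqrt K,\\[2pt] \mathbf 1\{t\le-K^{1/3}\},& V<\sqrt K.\end{cases}
$$
We apply the Berry–Esseen bound in the first case and Chebyshev's inequality in the second. For all but $o(m)$ patterns, the conditional probability that bit $(i,\mu)$ is wrong is then at least
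$$
\psi\Big(h^\mu+\sum_{j\in S}w_jy_j^\mu\Big)-O(K^{-1/6})-o(1). \tag{16}
$$

We next replace the signs $y_j^\mu$, $j\in S$, by fresh ones. For each deterministic set $S\supseteq H$ with $|S|\le2K^2$, the numbers $h^\mu$ are deterministic. Moreover, the vectors $(y_j^\mu)_{j\in S}$, $\mu=1,\dots,m$, are independent and uniform under $\mathsf P_i$. By Hoeffding's inequality and a union bound over polynomially many cases, with probability $1-o(1)$,
$$
\Big|\sum_{\mu:\,h^\mu\le t}\big(\mathbf 1\{(y_j^\mu)_{j\in S}=\zeta\}-2^{-|S|}\big)\Big|\le m^{3/4}
$$
for all such $S$, all real $t$, and all $\zeta\in\{-1,1\}^S$.

On the finite set of values $h^\mu$, every translate of $\psi$ is a mixture of indicators of half-lines. So, on this event, replacing $(y_j^\mu)_{j\in S}$ in (16) by independent uniform signs $\zeta$, and averaging over $\zeta$, changes the average over $\mu$ by $o(1)$.

Now pair the patterns having $\xi_i^\mu=1$ with those having $\xi_i^\mu=-1$, discarding at most $m^{3/4}$. For a pair $(\mu,\mu')$, put
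$$
Y=h^\mu+\sum_{j\in S}w_j\zeta_j,\qquad Y'=h^{\mu'}-\sum_{j\in S}w_j\zeta_j .
$$
Then $Y+Y'=\lambda^\mu+\lambda^{\mu'}$. Since $\zeta$ and $-\zeta$ have the same law, it remains to bound the average over pairs of $\frac12\mathsf E_\zeta[\psi(Y)+\psi(Y')]$.

*Case 1: $V\ge\sqrt K$.* For all real $t$ and $t'$,
$$
\Phi(-t)+\Phi(-t')\ge2\Phi(-|t+t'|/2).
$$
For $t+t'\ge0$, this holds because the normal density is symmetric and unimodal. For $t+t'<0$, the left-hand side is at least one. Since $\Phi(-t)$ is convex and decreasing on $[0,\infty)$, Jensen's inequality and (15) show that the average is at least $\Phi(-A)-o(1)$.

*Case 2: $V<\sqrt K$.* The sum $\sum_ju_j^2$ has mean $K$ and variance at most $K$ under $\mathsf P_i$. The sum $\sum_{j\notin S}u_j^2$ has conditional mean $V$. So, outside an event of probability $O(K^{-1/2})$, in this case $\sum_{j\in S}u_j^2\ge K/2$.

Furthermore, $\psi(Y)+\psi(Y')\ge1$ unless
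$$
-K^{1/3}<Y<K^{1/3}+|\lambda^\mu+\lambda^{\mu'}|.
$$
By the Kolmogorov–Rogozin bound and (15), this exception has probability $O(K^{-1/6})$ on average over the pairs. The average is therefore at least $1/2-O(K^{-1/6})$.

Since $\Phi(-A)\le1/2$, the two cases together give $P_b\ge\Phi(-A)-O(K^{-1/6})-o(1)$. Letting first $n\to\infty$ and then $K\to\infty$ proves Part 2). ∎

## Appendix A: Proof of Lemma 1

Let $M_\pm=\{\mu\in M:\xi_i^\mu=\pm1\}$ and $k_\pm=|M_\pm|$. With probability $1-o(1)$, we have $|k_+-k_-|\le k^{3/4}$. Fix such a history. By (9) and the Cauchy–Schwarz inequality,
$$
\sum_{\mu\in M}s^\mu=0,\qquad \sum_{\mu\in M}(s^\mu)^2\le dK .
$$

Let $\bar s_\pm$ be the average of $s^\mu$ over $M_\pm$. Then $|\bar s_\pm|=O(\sqrt{\ln n})$ and $k_+\bar s_++k_-\bar s_-=0$. Hence
$$
\bar s_++\bar s_-=\bar s_+\frac{k_--k_+}{k_-}=o(1).
$$
The averages of $t^\mu\triangleq s^\mu-\xi_i^\mu\theta_i/\tau_i$ over $M_+$ and $M_-$ also add up to $\bar s_++\bar s_-$. So on one of the two sets, the average of $t^\mu$ is at most $1$.

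On that set, $t^\mu$ differs from $s^\mu$ by a constant, so its empirical variance is $O(\ln n)$. By Cantelli's inequality, at least $ck/\ln n$ patterns in the set satisfy $t^\mu\le2$. By (9), the first condition in (11) fails for at most $K\sqrt k$ patterns. Since $K\sqrt k=o(k/\ln n)$, the lemma follows. ∎

## Appendix B: Proof of Lemma 3

Let $r=\eta/2$. For $|t|\le1$,
$$
(1+t)^{1+r}\le1+(1+r)t+\tfrac12r(1+r)t^2+|t|^3. \tag{17}
$$
For $t\ge0$, this holds because the third derivative of the left-hand side is nonpositive. For $t<0$, it holds because the coefficients of $|t|^l$, $l\ge2$, in the binomial series are nonnegative and add up to $r$.

Put $U_j=(1-y_ju_j)^{1+r}-1$ and $W_j=(1-y_jg_j)^{1+r}-1$. By the mean value theorem, $|U_j|\le4|u_j|$ and $|W_j|\le4|g_j|$. Hence $\mathsf E_i[U_jW_j]\le16\sqrt{v_j/k}$.

We have $\mathsf E_i[y_ju_j]\ge b_j-\sqrt{v_j/k}$ and $\mathsf E_i[y_jg_j]=\beta^2/k$. So (17) gives
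$$
\mathsf E_i[U_j]\le-(1+r)b_j+2\sqrt{v_j/k}+2v_j,
$$
$$
\mathsf E_i[W_j]\le-(1+r)\frac{\beta^2}k+\frac{r(1+r)\beta^2}{2k}+3k^{-3/2}.
$$

Now $q_j^{1+r}=1+U_j+W_j+U_jW_j$. Moreover, $-\ln Z_j\le(1-Z_j)+(1-Z_j)^2$ for large $n$, and $1-Z_j=b_j+\beta^2/k$. The terms in $b_j+\beta^2/k$ thus cancel, which leaves
$$
\ln\mathsf E_i[p_j^{1+r}]\le\frac{r(1+r)\beta^2}{2k}+2v_j+18\sqrt{v_j/k}+3k^{-3/2}+2(1-Z_j)^2 .
$$

We sum over $j$, using (7), (13), and $\sum_j\sqrt{v_j/k}\le\sqrt{Kd/k}$. This yields
$$
\ln\mathsf E_i[L_{i\mu}^{1+r}]\le r(1+r)\Lambda+O(\sqrt{\ln n}).
$$
By Markov's inequality,
$$
\mathsf Q\{L_{i\mu}>e^{(1+\eta)\Lambda}\}\le e^{-r(1+\eta)\Lambda}\,\mathsf E_i[L_{i\mu}^{1+r}]\le e^{-r^2\Lambda+O(\sqrt{\ln n})},
$$
which tends to zero by (6). ∎

## Appendix C: Proof of Lemma 4

Put $f_j=u_j+g_j$. It does not depend on $\mu$, and it satisfies $|f_j|\le2$ and $\sum_j\mathsf E_i[f_j^2]=O(\ln n)$. For a vulnerable bit,
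$$
p_j-1=-y_jf_j+\varrho_j,\qquad \varrho_j=y_jf_j\Big(1-\frac1{Z_j}\Big)+\frac{u_jg_j+1-Z_j}{Z_j}.
$$
By (10) and (13),
$$
\sum_j\mathsf E_i[\varrho_j^2]=O(k^{-1/2}\ln n),\qquad \sum_j\mathsf E_i[(p_j-1)^2]=O(\ln n). \tag{18}
$$

Consider two vulnerable bits $(i,\mu)$ and $(i',\mu')$. Quantities belonging to the second bit carry a prime. Let $\varphi_1$ be the factor of $L_{i\mu}$ with index $j=i'$, and let $\varphi_2$ be the factor of $L_{i'\mu'}$ with index $j=i$. An absent factor is taken to be one. Then $\varphi\triangleq\varphi_1\varphi_2\le25$.

Condition on $\omega_i$ and $\omega_{i'}$, and denote the conditional expectation by $\mathsf E_*$. The remaining columns are independent. A column that enters only one of the two products contributes a factor of one. With $J=J_i\cap J_{i'}$, it follows from (18) and the Cauchy–Schwarz inequality that
$$
\mathsf E_*[L_{i\mu}L_{i'\mu'}]=\varphi\prod_{j\in J}\big(1+\mathsf E_*[(p_j-1)(p_j'-1)]\big)\le\varphi\,e^{\Gamma+O(k^{-1/4}\ln n)}, \tag{19}
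$$
where
$$
\Gamma\triangleq\sum_{j\in J}\mathsf E_*[y_jy_j'f_jf_j'].
$$

The quantity $\Gamma$ is defined whether or not the bits are vulnerable. Expanding $f_jf_j'$, write $\Gamma=\Gamma_{uu}+\Gamma_{ug}+\Gamma_{gu}+\Gamma_{gg}$. By the Cauchy–Schwarz inequality,
$$
|\Gamma_{uu}|\le K,\qquad |\Gamma_{ug}|,\,|\Gamma_{gu}|\le\sqrt{Kd/k},\qquad |\Gamma_{gg}|\le d/k. \tag{20}
$$

*Part 1).* Here $\mu=\mu'$, so $y_jy_j'=\xi_i^\mu\xi_{i'}^\mu$ does not depend on $j$. Therefore
$$
|\Gamma_{ug}|=\frac\beta k\Big|\sum_{\nu\in M}\xi_{i'}^\nu\sum_{j\in J}\mathsf E_i[u_j\xi_j^\nu]\Big|,\qquad |\Gamma_{gg}|=\frac{\beta^2|J|}{k^2}\Big|\sum_{\nu\in M}\xi_i^\nu\xi_{i'}^\nu\Big| .
$$
Given $\xi_i$, both are absolute values of linear forms in the independent signs $\xi_{i'}^\nu$. The variance of the first form is at most $dK/k^2$ by Bessel's inequality, and that of the second is at most $d^2/k^3$. The term $\Gamma_{gu}$ is treated like $\Gamma_{ug}$.

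By Hoeffding's inequality, all three terms are at most $1/4$ in absolute value, except with probability $e^{-\Omega(k/\ln^2n)}$. Outside this exceptional event, the right-hand side of (19) is at most $25e^{K+1}$. On the exceptional event, it is polynomial in $n$ by (20). Since $\xi_i$ and $\xi_{i'}$ are independent, both bits are vulnerable with probability $\pi_{i\mu}\pi_{i'\mu}$. Part 1) follows.

*Part 2).* For $\mu\ne\mu'$, averaging over the cue noise gives
$$
\Gamma=\beta^2\xi_i^\mu\xi_{i'}^{\mu'}\sum_{j\in J}\mathsf E_*[\xi_j^\mu\xi_j^{\mu'}f_jf_j'].
$$
Only two terms in the expansion of $g_jg_j'$ are correlated with $\xi_j^\mu\xi_j^{\mu'}$. Hence $|\Gamma_{gg}|\le2d/k^2$, and (20) yields $|\Gamma|=O(\sqrt{\ln n})$. In particular, $e^{\Gamma}\le1+n^{o(1)}|\Gamma|$.

The products $\xi_j^\mu\xi_j^{\mu'}$, $\mu<\mu'$, are orthonormal. By the Cauchy–Schwarz and Bessel inequalities,
$$
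\sum_{\mu\ne\mu'}\Gamma^2\le2d\sum_{j\in J}\mathsf E_*[f_j^2f_j'^2]=O(d\ln n).
$$
So the average of $|\Gamma|$ over the pairs $\mu\ne\mu'$ is $O(k^{-1/2}\ln n)$, for all histories $\xi_i$ and $\xi_{i'}$.

Let $\mathcal V$ be the event that both bits are vulnerable. From (19),
$$
\mathsf E[L_{i\mu}L_{i'\mu'}]\le\big(1+O(n^{-c})\big)\Big(\Pr\{\mathcal V\}+\mathsf E[\mathbf 1_{\mathcal V}|\varphi-1|]+n^{o(1)}\mathsf E|\Gamma|\Big).
$$
We average this bound over $i$, $i'$, and $\mu\ne\mu'$, and treat its three terms in turn.

- For $i\ne i'$, we have $\Pr\{\mathcal V\}=\pi_{i\mu}\pi_{i'\mu'}$. So the first term contributes at most $\bar\pi^2+1/n$.
- We have $|\varphi-1|\le5|\varphi_1-1|+|\varphi_2-1|$. By (18), $\sum_{i'}\mathsf E_i|\varphi_1-1|=O(\sqrt{n\ln n})$ whenever $(i,\mu)$ is vulnerable, and symmetrically for $\varphi_2$. So the second term contributes $O(\sqrt{(\ln n)/n})$.
- The third term contributes $n^{o(1)}k^{-1/2}=O(n^{-c})$.

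This proves Part 2). ∎
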